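# The logic of subintervals is undecidable: a proof with three axioms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marcinkowski and Michaliszyn proved that the modal logic of the proper subinterval relation is undecidable over finite linear orders and over discrete linear orders. We give a short proof of both results by one reduction. Three axiom schemes force a family of intervals to follow the trajectory of a finite automaton walking on a line, and four such automata simulate a two-counter machine.

## 1. Introduction

A linear order is *discrete* if every non-maximal point has an immediate successor and every non-minimal point has an immediate predecessor. An *interval* is a set $[a,b]=\{z:a\le z\le b\}$ with $a\le b$. A *model* assigns a set of propositional variables to each interval of an order.

The *logic of subintervals* is the fragment $D$ of Halpern–Shoham logic [4]. It has variables, Boolean connectives and one modality $\Diamond=\langle D\rangle$, where

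$$J\models\Diamond\psi\quad\text{iff}\quad I\models\psi\text{ for some interval }I\subsetneq J.$$

We write $\Box$ for $\neg\Diamond\neg$. A formula is *satisfiable* in a class of orders if it holds at some interval of some model over an order in the class.

**Theorem.** *Let $\mathcal C$ be a class of discrete linear orders that contains, for every $n$, an order with at least $n$ points. Satisfiability of the logic of subintervals in $\mathcal C$ is undecidable. In particular, it is undecidable over finite orders, over suborders of $\mathbb Z$, and over all discrete orders.*

### Previous results

The three particular cases are due to Marcinkowski and Michaliszyn. Their preprint [1] proves the finite case, which is equivalent to the case of suborders of $\mathbb Z$, and states the discrete case. The published versions [2, 3] prove both. I know of no other proof. By contrast, the logic is decidable over dense orders [5]. It is also decidable over finite orders if the relation is made reflexive [6] or the labelling is required to be homogeneous [7].

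The proof in [1] writes a computation of a two-counter machine as a word on the one-point intervals, using a regular language of counters, "shadows" and "shades". It then uses nineteen formula schemes, in four groups:

1. to orient the word;
2. to run a finite automaton on it;
3. to build a "cloud", the set of all intervals of one fixed length;
4. to compare distances in the word against the cloud.

The discrete case needs a further construction.

### What is new

The contribution is the proof. We represent "an automaton is in cell $x$ at time $t$" by labelling the interval $[a+x,\,b+t]$ with the automaton's state. Automata in the same cell label the same interval, so their communication is propositional. No word is written on the points, and no distances in a word have to be compared.

Three axiom schemes and one induction suffice. The induction moves each endpoint only finitely far, so it does not matter whether $[a,b]$ is finite. The same formula therefore handles finite and infinite discrete orders.

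Two ideas are taken from [1]: making an antichain of intervals propagate, as the cloud does, and counting modulo 3 to break the left–right symmetry. Storing counters as pebble positions is folklore. Treating finite and infinite models together through recursive inseparability goes back to Trakhtenbrot [9]. The only result used without proof is Minsky's effective simulation of Turing machines by two-counter machines [8].

## 2. A counter machine as four walking agents

A *two-counter machine* $M$ has finitely many control states. These include an initial state and two further, halting states, *accept* and *reject*. Its counters $n_1,n_2$ start at 0. A non-halting control state, together with the set of counters that are currently zero, determines an *instruction* $(j,d,\ell)$: add $d\in\{-1,0,1\}$ to $n_j$ and go to control state $\ell$. A zero counter is never decremented.

**Standard fact.** *No decidable set of machines contains all accepting machines and no rejecting machine.*

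Indeed, by [8] we can compute from $e$ a machine $M_e$ that accepts if program $e$ on input $e$ outputs 0, and rejects if it outputs 1. Suppose $X$ were such a set. The program that on input $e$ outputs 1 if $M_e\in X$, and 0 otherwise, gives a contradiction at its own index.

### The agents

We simulate $M$ by four *agents*: a head and three pebbles numbered 0, 1, 2. They start in cell 0 of $\mathbb Z$ and move in synchronous steps. The head has a *mode*, which is a control state or an instruction. At first it is the initial control state. A pebble is *present* if it is in the head's cell. The rules are:

- Suppose the mode is a control state. If pebble 0 is absent, the head steps left. If pebble 0 is present and the control state is non-halting, the mode becomes the instruction that $M$ prescribes, where $n_j$ counts as zero iff pebble $j$ is present.
- Suppose the mode is $(j,d,\ell)$. If pebble $j$ is absent, the head steps right. If it is present, the head and pebble $j$ both move by $d$, and the mode becomes $\ell$.

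Nothing else changes. Thus pebble 0 stays in cell 0, pebble $j\in\{1,2\}$ sits in cell $n_j$, and each round trip of the head executes one instruction. The head reaches mode *accept* iff $M$ accepts, and mode *reject* iff $M$ rejects.

### Drift and states

Now add 2 to every move of every agent, including moves by 0. This does not change which agents meet, and every move becomes 1, 2 or 3.

From here on, notation refers to one agent at a time, and we omit the agent's index. Let $0=x_0<x_1<x_2<\cdots$ be the agent's cells, and put $x_{-1}=x_{-2}=-1$. Its *state* $q_t$ at time $t$ consists of its name, its mode if it is the head, and three numbers:

$$c(q_t)=t\bmod 3,\qquad m(q_t)=x_t-x_{t-1},\qquad r(q_t)=x_t-x_{t-2}.$$

We call $c$ the *clock*. The possible states are the finitely many such tuples with $c\in\mathbb Z/3$, $1\le m\le3$ and $1\le r\le 6$. Initially $(c,m,r)=(0,1,1)$, and a move by $m'$ changes $(c,m,r)$ to $(c+1,\,m',\,m+m')$.

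A *view* of an agent is a set consisting of one of its states and at most one state of each other agent. Its view $S_t$ at time $t$ is the set of states of all agents in its cell. The rules assign to every view $S$ a next state $\delta(S)$ of the agent, and

$$q_{t+1}=\delta(S_t).$$

## 3. The formula

In a discrete order, iterated diamonds count points. For $k\ge1$,

$$J\models\Diamond^k\psi\quad\text{iff}\quad\text{some interval }I\subseteq J\text{ satisfies }\psi\text{ and has }|J\setminus I|\ge k.$$

From left to right, each diamond removes at least one point. From right to left, delete an endpoint lying outside $I$ a total of $k-1$ times, and then pass to $I$. Hence the abbreviation

$$\Diamond^{=k}\psi\;:=\;\Diamond^k\psi\wedge\neg\Diamond^{k+1}\psi$$

holds at $J$ iff $k$ is the largest value of $|J\setminus I|$ over the intervals $I\subseteq J$ satisfying $\psi$.

Our propositional variables are the states of the four agents. For a view $S$, let $\widehat S$ be the conjunction saying that exactly the variables in $S$ are true. For a given agent, let $p$ be the disjunction of its states, and let $p_i$ be the disjunction of those with clock $i\bmod 3$. An interval satisfying $p$ is *marked* by that agent.

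Let $\theta$ be the conjunction, over the four agents, of the following axioms.

- **(A1)** For all distinct states $q,\tilde q$ of the agent:
$$q\;\to\;\neg\tilde q\wedge\neg\Diamond p.$$
- **(A2)** For every state $q$ of the agent:
$$\Diamond^{r(q)}q\;\to\;\Diamond p_{c(q)+1}.$$
- **(A3)** For every view $S$ of the agent, with $q'=\delta(S)$:
$$\big(\Diamond^{=1}\widehat S\wedge\Diamond p_{c(q')}\big)\;\to\;\Diamond^{=m(q')}q'.$$

Axiom (A1) says that the agent's marked intervals form an antichain and carry one of its states each. Axiom (A2) will produce the next marked interval, and (A3) will fix its state and position.

Let $\mathit{init}$ be the conjunction of the four initial states. Let $\mathit{acc}$ and $\mathit{rej}$ be the disjunctions of the head's states with mode *accept* and *reject*, respectively. The formula, computable from $M$, is

$$\varphi_M\;=\;\theta\wedge\Box\theta\wedge\Diamond\mathit{init}\wedge\Diamond\mathit{acc}\wedge\neg\Diamond\mathit{rej}.$$

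## 4. An accepting run gives a finite model

**Lemma 1.** *If $M$ accepts, then $\varphi_M$ is satisfiable in every discrete order with sufficiently many points.*

*Proof.* Let the head reach mode *accept* at time $T\ge1$. A discrete order with more than $4T$ points has $4T+1$ consecutive points. Name them $0,\dots,4T$ and let $R=[0,4T]$. For each agent and each $0\le t\le T$, make $q_t$ true at

$$I_t=[x_t,\;3T+t].$$

This is an interval because $x_t\le3t$. Make nothing else true. The set of variables true at $I_t$ is then the view $S_t$.

The interval $I_0$ is common to all agents and satisfies $\mathit{init}$. The head's $I_T$ satisfies $\mathit{acc}$. Both are proper subintervals of $R$, and $\mathit{rej}$ holds nowhere. To get $R\models\varphi_M$, it remains to check each agent's axioms at every interval $J\subseteq R$.

**(A1).** Both endpoints of $I_t$ strictly increase with $t$, so these intervals are distinct and none contains another.

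**(A2).** Suppose $J\models\Diamond^{r(q)}q$. Then $J$ contains some $I_t$ with $q_t=q$, together with at least $x_t-x_{t-2}$ further points. If $J$ ends later than $I_t$, it properly contains $I_{t+1}$. Otherwise $J$ begins at or before $x_{t-2}$. Since $R$ begins at 0, this forces $t\ge2$, and $J$ properly contains $I_{t-2}$. Both $I_{t+1}$ and $I_{t-2}$ have clock $t+1$ modulo 3, so $J\models\Diamond p_{t+1}$.

**(A3).** Suppose $J$ satisfies the premise. Then $J$ is some $I_t$ with one point added, where $S=S_t$. So $q'=q_{t+1}$ and $J\models\Diamond p_{t+1}$. If the added point were on the left, the only marked intervals in $J$ would be $I_t$ and possibly $I_{t-1}$, and neither satisfies $p_{t+1}$. So it is on the right, and the marked intervals in $J$ are exactly $I_t$ and $I_{t+1}$. Only the latter satisfies $q'$, and $|J\setminus I_{t+1}|=x_{t+1}-x_t=m(q')$. ∎

## 5. A rejecting run excludes every discrete model

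**Lemma 2.** *If $M$ rejects, then $\varphi_M$ is not satisfiable in any discrete order.*

*Proof.* Suppose that $M$ rejects and $R\models\varphi_M$. We consider only subintervals of $R$, all of which satisfy $\theta$. By (A1), each marked interval carries exactly one state of its agent, and:

> $(\ast)$ Of two distinct intervals marked by the same agent, one both begins and ends strictly before the other.

Choose $[a,b]$ satisfying $\mathit{init}$ and $[e,f]$ satisfying $\mathit{acc}$. The head marks both, with different states, so they are distinct. Reversing the order preserves discreteness and the truth of all formulas. By $(\ast)$ we may therefore assume $b<f$.

Write $z+k$ for the $k$-th successor of a point $z$.

**Claim.** *For every $t\ge0$ and every agent, $I_t=[a+x_t,\;b+t]$ is a well-defined subinterval of $R$ and satisfies $q_t$.*

This holds for $t=0$. Assume it for all agents up to time $t$. The picture illustrates the intervals used in the induction step.

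```
I(t-2)    o o o o o o o o
I(t-1)        o o o o o o o
I(t)            o o o o o o o
J           o o o o o o o o o o
H               o o o o o o o o
K                     o o o o o
```

**Step 1: there is room for another step.** The head never has mode *accept*, so $[e,f]$ is none of the head's intervals $I_0,\dots,I_t$. By $(\ast)$, the point $f$ is none of $b,\dots,b+t$. As $b<f$, we get $b+t<f$. Hence $y=b+t+1$ exists and lies in $R$.

**Step 2: a new marked interval ends at $y$.** Fix any agent. By $(\ast)$, a marked interval inside $[a,y]$ cannot end before $I_0$ does. So it ends at one of $b,\dots,b+t,y$. By $(\ast)$ again, it is one of $I_0,\dots,I_t$, or it is the unique marked interval ending at $y$.

Consider

$$J=[a+(x_{t-2}+1),\;y]\subseteq[a,y].$$

It extends $I_t$ by $x_t-x_{t-2}-1$ points on the left and one point on the right, which makes $r(q_t)$ points in all. By (A2), it contains an interval $K$ satisfying $p_{t+1}$. Among $I_0,\dots,I_t$, only $I_t$ and (if $t\ge1$) $I_{t-1}$ lie in $J$, and they have the wrong clocks. So $K$ ends at $y$. By $(\ast)$, it begins after $a+x_t$.

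**Step 3: its state and position are correct.** First, $I_t\models\widehat{S_t}$. Indeed, by the induction hypothesis and $(\ast)$, each of the four agents marks exactly one interval ending at $b+t$, and labels it with its state at time $t$. That interval is our $I_t$ precisely when that agent is in cell $x_t$.

Now let $H=[a+x_t,\;y]$. By Step 2, the only intervals in $H$ marked by our agent are $I_t$ and $K$. Their clocks differ, so $I_t$ is the only interval in $H$ satisfying $\widehat{S_t}$. Therefore

$$H\models\Diamond^{=1}\widehat{S_t}\wedge\Diamond p_{t+1},$$

and (A3) gives $H\models\Diamond^{=m(q_{t+1})}q_{t+1}$. The witness is not $I_t$, which has the wrong clock, so it is $K$. Thus $K\models q_{t+1}$ and $|H\setminus K|=x_{t+1}-x_t$. Since $H$ and $K$ both end at $y$, we obtain $K=[a+x_{t+1},\;b+t+1]$. This proves the Claim.

Since $M$ rejects, one of the head's intervals $I_t$ satisfies $\mathit{rej}$. It is a proper subinterval of $R$, because $b+t<f$. This contradicts $R\models\neg\Diamond\mathit{rej}$. ∎

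## 6. Proof of the Theorem

Consider the set of machines $M$ for which $\varphi_M$ is satisfiable in $\mathcal C$. By Lemma 1 it contains every accepting machine, and by Lemma 2 it contains no rejecting machine. By the standard fact in Section 2, it is undecidable. Since $\varphi_M$ is computable from $M$, satisfiability in $\mathcal C$ is undecidable. ∎
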